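\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\cE{{\cal E}}
\def\Ex{{\sf E}}
\begin{document}

\title{Kink trapping and the range of fast growth in vacancy-mediated phase separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how a domain wall relaxes in the two-dimensional Ising alloy whose particles move only through one vacancy. For a wall of length $L$, tilted with respect to the lattice axes, we prove that at low temperature capillary waves decay exponentially, and we obtain their asymptotically exact rate. The relaxation time is an explicit constant times $e^{4J/T}L^4$ in the whole range $1\ll L\ll e^{4J/T}$. The $L^4$ law, which underlies $t^{1/2}$ domain growth, had been ascribed to interface diffusion and expected to stop at $L\sim e^{2J/T}$. On tilted walls it is due instead to trapping of the vacancy at kinks, with transport through the bulk. For $T\to0$ we prove the same law, up to a logarithm, for deformations of macroscopic amplitude. Under the usual scaling assumptions, $t^{1/2}$ growth then persists up to the square of the previously estimated length.
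\end{abstract}

\maketitle

The domains of a phase-separating alloy coarsen because atoms jump into vacant sites. Ising models with this kinetics \cite{Yaldram,FP94} reach the Lifshitz-Slyozov law $L(t)\sim t^{1/z}$, $z=3$, sooner than models with direct exchange, and it has been disputed whether interface diffusion is responsible \cite{FP94,Frontera}. At low temperature Castellano and Corberi \cite{CC} observed the faster law $t^{1/2}$. They related $z$ to the time $t_{eq}\sim L^\beta$ that one vacancy needs to relax a feature of size $L$, finding $z=\beta-2$ for symmetric quenches and $z=\beta-1$ for asymmetric ones. From scaling arguments based on interface diffusion, supported by simulations, they obtained $\beta=4$ below the faceting length $L_c\simeq e^{2J/T}/2$ and $\beta=5$ above it. Other simulations show that the mechanism of coarsening depends on where the vacancy spends its time \cite{FP97,Roussel,Weinkamer}, and that its accumulation at walls also accelerates ordering \cite{Vives}. Low-temperature droplet motion has been treated rigorously for Kawasaki dynamics \cite{Gois}. For vacancy dynamics we know of no derivation of $\beta$, or of the amplitude of $t_{eq}$, from the microscopic rules.

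In this paper we give such a derivation for walls tilted with respect to the lattice axes. These walls are rough at every temperature. Nevertheless we prove that $\beta=4$ for all $L\ll e^{4J/T}\simeq4L_c^2$, including the range $L\gg L_c$ where $\beta=5$ was predicted. The activation energy is $4J$ rather than $2J$. At fixed system size the rate is proportional to the cube of the wave number, which is the signature of volume diffusion \cite{Mullins}. The results on wall relaxation are theorems. The final step from $\beta$ to $z$ remains a scaling argument, as in Ref.~\cite{CC}.

The model is that of Ref.~\cite{CC}. The sites of a square lattice carry $s_x=1,-1,0$ (A, B, vacancy), with $H=-J\sum_{\langle xx'\rangle}s_xs_{x'}$ and $k_B=1$. At unit rate the single vacancy picks one of its four neighbors, and the exchange is accepted with the Metropolis probability. To isolate one wall we roll the lattice into a cylinder, $x\equiv x+(p,-q)$, with $p,q$ positive and coprime. We put
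\[
n=p+q,\qquad L=\sqrt{p^2+q^2},\qquad \tan\phi=q/p .
\]
The coordinates along and across the wall are $X=(px_1-qx_2)/L$, defined modulo $L$, and $Y=(qx_1+px_2)/L$. The integer $LY$ labels the sites one-to-one. Sites with $Y<-W$ hold frozen A particles and sites with $Y>W$ hold frozen B particles. The $N\simeq2LW$ mobile sites in between hold the vacancy and equal numbers of A and B, in any arrangement. Throughout, $W\ge L$, the angle $\phi$ stays away from $0$ and $\pi/2$, and the wave number $k$ is such that $kL$ is a fixed positive multiple of $2\pi$. Constants $C$ and $c$ do not depend on $L$ or $T$.

A configuration without vacancy is a {\em staircase} if, on every row and column, all the A's precede all the B's. Let $y_j$ be the $Y$ coordinate of its highest A particle on the diagonal $x_1-x_2=j$ (mod $n$). The capillary wave amplitude is
\be
h=\frac Ln\sum_j\chi_jy_j,\qquad \chi_j=e^{ikLj/n}.
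\ee
A state of the alloy is {\em clean} if filling the vacancy with A or with B gives a staircase. It is a {\em kink state} if both fillings do. A clean state is assigned the $h$ of its staircase, using the A filling for a kink state. The other states will be shown to have vanishing probability, and on them we set $h=0$. Let $\|\cdot\|$ be the root mean square in the Gibbs measure $\mu$. Let $P_th$ be the mean of $h$ at time $t$, as a function of the initial state.

{\em Theorem 1.} Let $L\to\infty$ and $T\to0$ in any way such that
\be
Le^{-4J/T}\to0,\qquad L\le W\le\min(L^2,Ce^{4J/T}).
\label{regime}
\ee
Then $\sup_{t\ge0}\|P_th-e^{-\omega t}h\|/\|h\|\to0$, where
\be
\omega=\frac{\gamma\,k^3\tanh kW}{8\,(N+\nu e^{4J/T})},\qquad
\gamma=\frac{L^3}{npq},\qquad \nu=\frac{pq}{n-1}.
\label{omega}
\ee

Here $\gamma$ is the wall stiffness divided by $T$, and $\nu$ is the mean number of kinks. For $W=L$ and $k=2\pi/L$ the kinks dominate the denominator, and
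\be
t_{eq}=\frac1\omega\simeq\frac{\sin^22\phi}{4\pi^3\tanh2\pi}\;e^{4J/T}L^4 .
\label{teq}
\ee

Theorem 1 concerns waves of thermal amplitude. A deformation of height proportional to $L$ has $|h|\sim L^2$ and is covered by the next result, in which $\Ex$ is the average over histories.

{\em Theorem 2.} Let $W=L$ be large and $t=\tau e^{4J/T}L^4$, and let $T\to0$ at fixed $L$ and $\tau$. For every initial kink state and $\tau\ge1$,
\be
\limsup_{T\to0}\frac1t\int_0^t|\Ex h(t')|\,dt'\le CL^2(\tau^{-1/2}+L^{-1}).
\label{fast}
\ee
If the initial state is drawn uniformly from a set of at least $e^{aL}$ kink states, with $a>0$, then for all $\tau>0$
\be
\limsup_{T\to0}|\Ex h(t)-\Ex h(0)|\le C_aL^2\sqrt{(\tau+L^{-1})\ln L}.
\label{slow}
\ee

The staircases that approximate a smooth profile, nowhere parallel to an axis, form a set of the required size. The mean amplitude of such a macroscopic deformation therefore halves in a time between $c\,e^{4J/T}L^4/\ln L$ and $Ce^{4J/T}L^4$.

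We proceed as follows. We first describe the equilibrium states and show that each kink is a separate trap for the vacancy. We then bound the relaxation rate from above with a trial function and from below with a trial current, as in the Dirichlet and Thomson principles for resistor networks \cite{Doyle}. The two bounds coincide, which forces exponential decay. The same current controls macroscopic deformations. Finally we turn to the growth exponent.

{\bf Staircases and vacancy traps.}
Put $\theta=e^{-2J/T}$, $\delta=n\theta^2$ and $\epsilon=n^{-1/2}\ln n$. Under (\ref{regime}) we have $\delta\to0$ and $N\le Cn\theta^{-2}$.

In a staircase, $y_{j+1}-y_j$ equals $q/L$ for $p$ values of $j$ (up steps) and $-p/L$ for the other $q$. We call the local maxima of $y_j$ peaks and the local minima valleys, and denote their common number by $m$. The second difference of $y_j$ is $-n/L$ at peaks, $n/L$ at valleys and zero elsewhere. Hence
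\be
\sum_{\rm peaks}\chi_j-\sum_{\rm valleys}\chi_j=\kappa^2h,\qquad \kappa=2\sin\frac{kL}{2n}.
\label{curv}
\ee

Let $\Omega_+$ and $\Omega_-$ be the sets of staircases with $(N+1)/2$ and $(N-1)/2$ mobile A particles. The translation $LY\to LY+1$ adds exactly one A, so each cyclic sequence of steps occurs exactly once in each set. It fits in the cylinder, because $y_j$ has mean $O(1)$ and range at most $pq/L\le L/2$. Since $p$ and $q$ are coprime, no sequence has a shorter period. Each set therefore has $S=\binom np/n$ elements. For translation-invariant quantities, the uniform averages $\langle\cdot\rangle_\pm$ over $\Omega_\pm$ are averages over all arrangements of the steps. Summation by parts gives $\kappa|h|=|\sum_{\rm up}\chi_j|$, so that
\be
\langle m\rangle_\pm=\nu,\qquad \langle|h|^2\rangle_\pm=\nu/\kappa^2,\qquad \langle|h|^4\rangle_\pm\le Cn^6 .
\label{moments}
\ee
The last bound holds because sampling without replacement gives smaller convex moments of a sum than sampling with replacement \cite{Hoeffding}.

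Call a staircase {\em regular} if it satisfies two conditions. First, it has no run of more than $\ln^2n$ equal steps. Second, in every interval of $r$ diagonals the numbers of up steps and of peaks are within $\epsilon n$ of $rp/n$ and $r\nu/n$. Regular staircases have $|y_j|\le C\epsilon n$. For independent steps, up with probability $p/n$, a union bound and the bounded differences inequality \cite{Hoeffding} show that regularity fails with probability at most $Cn^2e^{-c\ln^2n}$. Conditioning on $p$ up steps multiplies this by at most $C\sqrt n$. The fraction of irregular staircases thus decays faster than any power of $n$.

We next control overhangs and bubbles. The cylinder has $q$ rows and $p$ columns, each running from A to B. A configuration $\eta$ without vacancy therefore has $n+2d$ AB bonds, where $d$ counts the {\em inverted} bonds, those with B to the left of or below A. Staircases have $d=0$. For any fixed number of A particles, and for $nb+Nb^2$ small,
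\be
\sum_\eta b^{\,d(\eta)}\le S\,[1+C(nb+Nb^2)].
\label{count}
\ee
To see this, decompose the AB bonds into non-crossing Peierls contours and select one that winds around the cylinder. It is a walk of $n+2r$ steps with displacement $(p,-q)$. The number of such walks is
\[
\binom{n+2r}{p+r}\binom{n+2r}{r}\le\binom np(Cn)^r .
\]
By coprimality each contour gives at least $n$ distinct walks, so there are at most $S(Cn)^r$ contours up to translation. The other contours lie among $CN$ sites around it and have length $l\ge4$. Their total contribution is at most a factor $\exp[CN\sum_{l\ge4}(4\sqrt b)^l]$. The number of A particles fixes the translation, and summing over $r$ gives (\ref{count}).

At the compositions of $\Omega_\pm$ the staircases contribute exactly $S$. Taking $b=2\theta^2$ and using $d\le2^d$, we get
\be
\sum_\eta d\,\theta^{2d}\le C\delta S .
\label{defects}
\ee

Write $(\eta,x)$ for the state obtained from $\eta$ by removing the particle at $x$, and let $u_x$ be the number of unlike neighbors of that particle. The vacancy always removes four bonds, so the Gibbs weight is
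\be
w(\eta,x)=\theta^{2d-u_x}.
\ee
We denote the total weight by $SZ$. Each move has the form $(\eta,x)\leftrightarrow(\eta,x')$ for a unique $\eta$ in which $x$ and $x'$ are like neighbors; we say that it belongs to $\eta$. The Dirichlet form of the dynamics is
\be
\cE(f)=\frac1{SZ}\sum_{\rm moves}g\,|\nabla f|^2,\qquad g=\frac14\,\theta^{2d-\min(u_x,u_{x'})},
\ee
where $\nabla f$ is the change of $f$ in the move, and a move and its reverse are counted once.

Filling the vacancy with the majority species among its neighbors represents any state with $u_x\le2$. If the state is not clean, then $d\ge1$. At most $2(n+2d)$ sites have $u_x>0$, so by (\ref{defects}) the non-clean states have total weight at most $C\delta Sn\theta^{-2}$. Among the clean states, $S\nu$ are kink states, of weight $\theta^{-2}$. At most $2nS$ have weight $\theta^{-1}$, and the remaining $S[N+O(n)]$ have weight 1. Non-clean states thus have probability $O(\delta)$, and
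\be
Z\simeq N+\nu\theta^{-2},\qquad \|h\|^2\simeq\frac{\nu}{\kappa^2},\qquad
\omega\simeq\frac{\Gamma}{8Z\|h\|^2},\qquad \Gamma=kL\tanh kW .
\label{Z}
\ee
Here $\simeq$ means that the ratio tends to 1. For the second relation, count the kink states with $\Omega_+$. Each staircase then carries a weight $O(Z)$. A regular one carries $[\lambda+o(1)]Z$ in $\Omega_+$ and $[1-\lambda+o(1)]Z$ in $\Omega_-$, where $\lambda=1-N/2Z$, and (\ref{moments}) applies. The third relation restates (\ref{omega}). Note that $Z$, $\|h\|^2$ and $\omega Z$ are of order $n\theta^{-2}$, $n^3$ and $n^{-3}$ respectively.

The traps arise as follows. In a staircase of $\Omega_+$, the A sites with $u_x\ge1$ are the top sites of all diagonals except the valleys. They form chains separated by the valleys, and {\em each chain contains exactly one peak}. Likewise, in a staircase of $\Omega_-$ the B sites with $u_x\ge1$ form chains separated by the peaks, each lying over one valley. A {\em trap} consists of a kink state and the two chains attached to it. Every move of a staircase either stays inside a trap or has $g=1/4$. In particular, the vacancy cannot go from one kink to another along the wall without losing all its binding energy $4J$.

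The only other move available to a clean state starts from $u_x=1$ and exchanges the vacancy with its unlike neighbor. This creates three AB bonds and removes at most one, so it has $g\le\theta/4$.

{\bf Relaxation rate of a capillary wave.}
We first construct a function $\Phi$ with
\be
\|\Phi-h\|=o(\|h\|),\qquad \cE(\Phi)\le[1+o(1)]\,\omega\|h\|^2 .
\label{upper}
\ee
Let $s^0$ be the flat staircase, with A at $Y\le0$, and put
\[
U=e^{ikX}\frac{\cosh k(W-|Y|)}{\cosh kW},\qquad
\Phi_0=\frac12\sum_xU(x)\,(s_x-s_x^0).
\]
A move changes $\Phi_0$ by $\pm[U(x)-U(x')]/2=O(1/n)$. The sum of $|\nabla U|^2$ over the bonds of either half of the cylinder is $\Gamma+o(1)$. The bonds with $|Y|\le C\epsilon n$ contribute only $O(\epsilon)$ to it. The staircase moves with $g=1/4$ therefore contribute to $Z\cE(\Phi_0)$ the amount
\[
2\cdot\tfrac14\cdot\tfrac14\,\Gamma+o(1)=\Gamma/8+o(1).
\]

Now consider the moves of configurations with $d\ge1$, sorted by $u=\min(u_x,u_{x'})$. Those with $u=0$ have $\sum|\nabla U|^2\le C$. There are at most $C(n+d)$ with $u=1$. There are at most $Cd$ with $u=2$, since each touches an inverted bond. For example, if $x$ and its right neighbor are A and $u_x\ge2$, there is a B to the left of or below $x$. A move with $u=3$ lies on an isolated dimer. Erasing the dimer lowers $d$ by 3, so by (\ref{count}) these moves have total $g$ at most $CSN\theta^3$. By (\ref{defects}), the four classes contribute to $Z\cE(\Phi_0)$ at most
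\[
C\left(\delta+\frac{\delta}{n\theta}+\frac{\delta}{n^2\theta^2}+\frac{N\theta^3}{n^2}\right)
\le C\left(\delta+\theta+\frac1n\right)\to0 .
\]

To remove the moves inside the traps, define $\Phi_1$ on each trap as the value of $\Phi_0$ at its kink state, and $\Phi_1=\Phi_0$ elsewhere. For a staircase with longest run $r$, this changes at most $n$ values, each by $O(r/n)$. Moves leaving a trap have $g\le1/4$, so on these moves $\Phi_1-\Phi_0$ contributes $O(n^{-1}\ln^4n)$ to $Z\cE$. The triangle inequality gives $Z\cE(\Phi_1)\le\Gamma/8+o(1)$.

It remains to compare with $h$. Adding an A on diagonal $j$ increases $h$ by $\chi_j$, and on that diagonal $|U-\chi_j|\le C|Y|/n$. A regular staircase differs from $s^0$ at $O(\epsilon n^2)$ sites, all with $|Y|\le C\epsilon n$, and $h(s^0)=O(n)$. Thus $\Phi_1-h=O(n\ln^2n)$ for regular staircases, and it is $O(n^2)$ for irregular ones. Let $\Phi$ be the projection of $\Phi_1$ onto the complex disk of radius $R=\delta^{-1/4}n^{3/2}$. The projection does not increase $\cE$. In $\|\Phi-h\|^2$, non-clean states contribute $O(\delta R^2)$ and, by (\ref{moments}), the truncation of $h$ contributes $O(n^6/R^2)$. Both are $o(n^3)$, which proves (\ref{upper}).

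We now prove the complementary bound: uniformly in $f$,
\be
|\mu(hf)|\le[1+o(1)]\,\|h\|\sqrt{\cE(f)/\omega}+o(1)\,\|h\|\,\|f\| .
\label{lower}
\ee
For $\eta\in\Omega_+$, let $G_\eta$ be the graph of its mobile A sites, and call the peak sites its corners. For $\eta\in\Omega_-$, let $G_\eta$ be the graph of its mobile B sites, and call the sites just above the valleys its corners. Each kink state is a corner of exactly one staircase in each set. Let $\bar f$ be the mean of $f(\eta,\cdot)$ over the $m$ corners, and $D(f)$ the sum of $|\nabla f|^2$ over the bonds of $G_\eta$. Then
\be
\langle D(f)\rangle_++\langle D(f)\rangle_-\le4Z\cE(f),\qquad
|f(\eta,x)-f(\eta,x')|^2\le CW\,D(f).
\label{D}
\ee
The first bound holds because $g\ge1/4$ for staircase moves. The second holds because any two sites of $G_\eta$ are joined by a path of length $O(W)$ running along the frozen boundary.

To the kink state with vacancy on diagonal $j$ we assign the charge
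\[
F=\sum_{j'}(\chi_j-\chi_{j'}),
\]
where $j'$ runs over the valleys of its B filling. By antisymmetry $\bar F=0$ on $\Omega_-$. For $\eta\in\Omega_+$, removing a peak turns it into a valley and destroys only the valleys on adjacent diagonals. The total charge of $\eta$ is thus the sum of $\chi_j-\chi_{j'}$ over its non-adjacent peak-valley pairs. There are at most $2m$ adjacent pairs, each worth $O(1/n)$, so (\ref{curv}) gives $\bar F=\kappa^2h+O(1/n)$. Summing $Ff$ over the kink states in these two ways yields the key identity
\be
\big\langle m\,[\kappa^2h+O(1/n)]\,\bar f\,\big\rangle_+=\langle Q\rangle_--\langle Q\rangle_+,\qquad
Q=\sum_{\rm corners}(F-\bar F)f .
\label{key}
\ee
We claim that
\be
|Q|^2\le Cm^2n^2D(f)\quad\mbox{for all }\eta,\qquad
|Q|^2\le[1+o(1)]\frac{\nu^4}{\Gamma}D(f)\quad\mbox{for regular }\eta .
\label{Q}
\ee

To prove this, view $G_\eta$ as a union of unit squares, and introduce a stream function $\Psi$ on their vertices. Let $\Psi=0$ on the frozen boundary. Along the staircase let $\Psi$ jump by $F-\bar F$ on one edge of each corner, and be constant otherwise. This is consistent, since the jumps add up to zero. The increments of $\Psi$ around each square also add up to zero. Multiplying them by the value of $f$ on the square and summing over squares expresses $Q$ as a sum of terms $\pm\nabla f\,\nabla\Psi$ over interior edges. Hence, for any interior values of $\Psi$,
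\[
|Q|^2\le D(f)\sum|\nabla\Psi|^2 .
\]

We choose the interior values by Lipschitz extension \cite{McShane}. Boundary data with Lipschitz constant $\Lambda$ and modulus $O(\Lambda r)$, where $1\le r\le L/8$, have an extension with constant $O(\Lambda)$ that vanishes beyond distance $r$. This extension has $\sum|\nabla\Psi|^2=O(\Lambda^2nr)$. Taking $\Lambda=Cm$ and $r=L/8$ gives the first bound in (\ref{Q}).

For regular $\eta$, partial summation gives $F-\bar F=\nu\chi_j+O(\epsilon n)$. A second partial summation shows that, with a suitable additive constant, $\Psi=\nu^2\chi_j/(ikL)+O(\epsilon n^2)$ along the staircase. Compare this with
\[
\Psi_0=\frac{\nu^2e^{ikX}}{ikL}\,\frac{\sinh k(W-|Y|)}{\sinh kW},\qquad
\sum_{G_\eta}|\nabla\Psi_0|^2\simeq\frac{\nu^4}{\Gamma}.
\]
On both boundaries $\Psi-\Psi_0$ is $O(\epsilon n^2)$ and has Lipschitz constant $O(n)$. Its extension with $r=\epsilon n$ has squared gradient sum $O(\epsilon n^4)=o(\nu^4)$. This proves the second bound in (\ref{Q}).

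Insert (\ref{Q}) in (\ref{key}), apply the Schwarz inequality with (\ref{D}), and divide by $\nu\kappa^2$. By (\ref{Z}),
\be
\left|\left\langle\frac m\nu\,[h+O(n)]\,\bar f\right\rangle_+\right|
\le[1+o(1)]\frac{\nu}{\kappa^2}\sqrt{\frac{8Z\cE(f)}{\Gamma}}
=[1+o(1)]\,\|h\|\sqrt{\frac{\cE(f)}{\omega}} .
\label{almost}
\ee

We still have to replace the average on the left by $\mu(hf)$. Each kink state has probability at least $c/(S\nu)$, so $\langle(m/\nu)|\bar f|^2\rangle_\pm\le C\|f\|^2$. The $O(n)$ term therefore contributes $o(\|h\|)\|f\|$. The averages $I_\pm=\langle(m/\nu)h\bar f\rangle_\pm$ are sums over the same kink states, with values of $h$ that differ by $\chi_j$. Thus $|I_+-I_-|\le C\|f\|$. By (\ref{D}), replacing $f$ by $\bar f$ in $\mu(hf)$ causes an error at most
\[
C\|h\|\sqrt{WZ\cE(f)}\le Cn^{-1/2}\|h\|\sqrt{\cE(f)/\omega}.
\]
After this replacement, the weights given below (\ref{Z}) turn $\mu(hf)$ into $\lambda I_++(1-\lambda)I_-+o(\|h\|)\|f\|$. Indeed $m\simeq\nu$ on regular staircases, and irregular ones are negligible because $|h|\le Cn^2$ and $\langle|\bar f|^2\rangle_\pm\le Cn\|f\|^2$. So (\ref{almost}) implies (\ref{lower}).

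The two bounds now determine the time dependence. Write the generator as $-\omega{\cal A}$, with ${\cal A}$ self-adjoint and non-negative, and let $\varrho$ be the spectral measure of ${\cal A}$ in the vector $\Phi/\|h\|$. By (\ref{upper}), its mass tends to 1 and $\int v\,d\varrho(v)\le1+o(1)$. Also, (\ref{lower}) holds with $\Phi$ in place of $h$. Fix $\zeta>0$, and take for $f$ the complex conjugate of $({\cal A}+\zeta)^{-1}\Phi$. For $I=\int d\varrho/(v+\zeta)$ this gives $I\le[1+o(1)]\sqrt I+o(1)$, so $I\le1+o(1)$. Therefore
\[
\int\frac{(v+\zeta-1)^2}{v+\zeta}\,d\varrho=\int(v+\zeta-2)\,d\varrho+I\le\zeta+o(1).
\]
As $\zeta$ is arbitrary, $\varrho$ concentrates at $v=1$. The function $\sup_t|e^{-v\omega t}-e^{-\omega t}|$ is bounded by 1 and vanishes as $v\to1$. Hence $\sup_t\|P_t\Phi-e^{-\omega t}\Phi\|=o(\|h\|)$. Since $P_t$ is a contraction, the same holds for $h$. This proves Theorem 1.

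{\bf Relaxation time of a macroscopic deformation.}
Now $W=L$ is fixed and $\theta\to0$. Consider the dynamics restricted to staircase moves. Let $f$ be the density of its law with respect to the Gibbs measure on clean states, for which $Z\simeq\nu\theta^{-2}$. Initially $f\le e^{Cn}$, and the maximum of $f$ cannot increase. The omitted moves out of clean states have $g\le\theta/4$, so their mean total rate is $O(\theta^3)$ at fixed $L$. With probability tending to 1, none occurs up to the time $t\propto\theta^{-2}$. It thus suffices to treat the restricted dynamics. The bound on $f$ also shows that the probability of being in a kink state tends to 1, uniformly in time.

The relative entropy is initially at most $Cn$ and decreases at a rate of at least $4\cE(\sqrt f)$. Put $\Delta=\langle D(\sqrt f)\rangle_++\langle D(\sqrt f)\rangle_-$. By (\ref{D}),
\be
\frac1t\int_0^t\Delta\,dt'\le\frac{CZn}{t}\le\frac{C}{\tau n^2}.
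\label{entropy}
\ee
Let $M$ be the maximum of $f$ on $G_\eta$. Then
\be
D(f)\le4M\,D(\sqrt f),\qquad M\le2\bar f+CnD(\sqrt f),
\label{M}
\ee
where the second bound follows from (\ref{D}) applied to $\sqrt f$.

Divide (\ref{key}) by $\nu$. As $\theta\to0$ its left side becomes $\kappa^2\Ex h+O(1/n)$. Since $\langle m\bar f\rangle_\pm\to\nu$, Eq.~(\ref{M}) gives $\langle m^2M\rangle_\pm\le Cn^2(1+n\Delta)$. The first bound in (\ref{Q}) and the Schwarz inequality then yield
\[
\kappa^2|\Ex h|\le C/n+Cn\,(\Delta^{1/2}+n^{1/2}\Delta).
\]
Averaging over time with (\ref{entropy}) proves (\ref{fast}).

For (\ref{slow}) we need a function close to $h$ that is constant on every trap, however long. Given $\eta\in\Omega_+$, let $v_j$ be the value of $\chi$ at the peak of the chain that meets diagonal $j$, assigning each valley to the next peak. The total variation of $v_j$ is at most $kL$. At the site $r$ places below the top A of diagonal $j$, let $V$ be the mean of $v$ over the $\min(r+1,n)$ diagonals starting at $j$.

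Neighboring sites differ by 1 in $j$ and by at most 1 in $r$. So $|\nabla V|$ is at most $C/(r+1)$ times the oscillation of $v$ on a window of $r+O(1)$ diagonals, and it vanishes for $r>n$. These oscillations are at most 2, and their sum over $j$ is $O(r+1)$. Hence
\[
D(V)\le C\sum_{r\le n}\frac1{r+1}\le C\ln n .
\]

Set $\Theta(\eta,x)=h(\eta)-V(x)$ on $\Omega_+$ and $\Theta(\eta,x)=h(\eta)$ on $\Omega_-$. The two definitions agree on kink states, $\Theta$ is constant on traps, and $|\Theta-h|\le1$. Only moves with $g=1/4$ change $\Theta$. Reversibility and (\ref{M}) therefore give
\be
\left|\frac{d}{dt'}\Ex\Theta\right|\le\frac CZ\sqrt{\langle M\rangle_+\,\Delta\,\ln n}.
\label{drift}
\ee
Since $\max f$ does not increase, each kink state has probability at most $e^{-aL}$ at all times. A staircase is determined by the positions of its peaks and valleys. For $c$ small enough, depending on $a$, there are therefore fewer than $e^{aL/2}$ kink states with $m<cn$. As $\theta\to0$, $\langle\bar f\rangle_+$ reduces to the mean of $\nu/m$ over the law of the kink state, which is then at most $C_a$. So $\langle M\rangle_+\le C_a(1+n\Delta)$. Integrating (\ref{drift}) with (\ref{entropy}) and $t/Z\le C\tau n^3$ bounds the change of $\Ex\Theta$ by $C_an^2(\tau^{1/2}+n^{-1/2})\sqrt{\ln n}$. This gives (\ref{slow}) and proves Theorem 2.

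{\bf Consequences for the growth exponent.}
The rate (\ref{omega}) has a simple reading. The vacancy has bulk concentration $c_v=1/Z$ and diffusivity $D_v=1/4$, so for large $kW$
\[
\omega=\tfrac12\,D_vc_v\gamma k^3 .
\]
Each passage of the vacancy across the wall displaces a kink by one site. The wall thus moves with the vacancy flux that {\em traverses} it, and $\omega$ is the linear rate of a two-phase Hele-Shaw flow. Flows of this type are known from continuum theories of mixtures with non-zero total flux \cite{OttoE}. No minority particle has to dissolve, in contrast with evaporation-condensation. The only Arrhenius factor comes from the depletion of $c_v$ by the traps.

The rest of this section is a scaling argument and not a proof. As in Ref.~\cite{CC}, assume that after a symmetric quench the pattern has a single length $L$, which grows at the rate at which features of that size relax. Assume also that this rate is set by the tilted parts of the walls. These carry $\nu=\rho N/L$ kinks, where we take $\rho$ to be independent of $L$ and free of Arrhenius factors. Then $dL/dt\sim\omega L$ with $k\sim1/L$, and (\ref{omega}) gives
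\be
\frac{L^3}{3}+\frac{L_tL^2}{2}\propto\frac{\gamma t}{N},\qquad L_t=\rho\,e^{4J/T}.
\label{growth}
\ee
For $L\ll L_t$ the loss of traps makes $c_v$ grow in proportion to $L$, and $L\sim t^{1/2}$. This agrees with $z=\beta-2$ and $\beta=4$.

The fast regime therefore ends when the kinks can no longer hold the vacancy, and not when the facets roughen. The estimate of Ref.~\cite{CC} corresponds to the binding weight $e^{2J/T}$ per unit length of a wall along an axis. At $T=0.2\,T_c$ it gives $L_c\approx41$, whereas $e^{4J/T}\approx6700$. Table~\ref{tab} lists the resulting exponents. If (\ref{growth}) is extrapolated to $L\gg L_t$, it gives $t^{1/3}$ growth with no Arrhenius factor. A colder quench then need not lag behind a warmer one, in line with the crossing of growth curves reported in Ref.~\cite{CC}.

In conclusion, we have derived from the microscopic vacancy dynamics the relaxation rate of a tilted domain wall, including its amplitude and its dependence on orientation and wave number. This establishes $\beta=4$ for $1\ll L\ll e^{4J/T}$, far beyond the faceting length. On elongated cylinders it also gives the exact crossover to the regime in which the vacancy is mostly free. For $T\to0$ the same exponent holds for macroscopic deformations, up to a logarithm. The proofs do not cover facets parallel to the axes, closed droplets, or walls longer than $e^{4J/T}$, where dissolved particles appear. A proof of the growth law (\ref{growth}) for the full quench remains open.

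\begin{table}[h]
\begin{center}
\begin{tabular}{||c|c|c|c||}\hline
Range & $\beta$ & $1/z$, symmetric & $1/z$, asymmetric\\ \hline
$1\ll L\ll L_c$ & 4 (4) & 1/2 (1/2) & 1/3 (1/3)\\
$L_c\ll L\ll L_t$ & 4 (5) & 1/2 (1/3) & 1/3 (1/4)\\ \hline
\end{tabular}
\end{center}
\caption{Exponents found here, with the predictions of Ref.~\cite{CC} in parentheses. The value of $\beta$ is proved for tilted walls. The values of $1/z$ follow from the scaling relations $z=\beta-2$ and $z=\beta-1$ of Ref.~\cite{CC}.}
\label{tab}
\end{table}

\end{document}
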